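\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,enumerate,a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{setting}{Setting}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\scr}{\mathscr}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pr}{\mathrm{pr}}
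\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Conf}{Conf}

\title{Principal parts and motivic height zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a family of varieties over a complex curve whose generic fibre is a partial equivariant compactification of a vector group. A theorem of Bilu determines the first pole of its motivic height zeta function, for the weight topology on the Grothendieck ring of varieties. We give a short proof of this theorem. Sections of the family are described by their principal parts, and spaces of principal parts are compared with symmetric powers of the boundary divisors by counting dimensions. The only estimate which requires weights is Macdonald's formula. Motivic Euler products, vanishing cycles and mixed Hodge modules are not used. We also identify the one degenerate case in which the original statement fails.
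\end{abstract}

\maketitle

\section{Introduction}

\subsection{Manin's problem for compactifications of vector groups}
Manin's problem \cite{FMT,BM} asks how the geometry of a variety governs the first pole of its height zeta function, and hence the number of its points of bounded height. For equivariant compactifications of vector groups over number fields, Chambert-Loir and Tschinkel answered it by means of the Poisson formula, first for rational points \cite{CLT02} and then for integral points \cite{CLT12}.

Over the function field of a complex curve, the points of given height form a moduli space, and one replaces their number by the class of this space in the Grothendieck ring of varieties. Using the motivic Poisson formula of Hrushovski and Kazhdan \cite{HK}, Chambert-Loir and Loeser \cite{ChL} treated the sections whose poles lie in a fixed finite set. Bilu \cite{Bil} removed this restriction. Her proof rests on three theories built for the purpose: motivic Euler products of non-effective classes with exponentials; a Poisson formula in families; and a weight filtration on Grothendieck rings with exponentials, obtained from vanishing cycles, Thom--Sebastiani theorems and mixed Hodge modules. The only other treatment known to us, Faisant's refinement to all multidegrees \cite{Fai}, uses the same tools; see the introduction of \cite{BF} for a recent account. These theories have many other applications. The purpose of this text is to show that Bilu's theorem can be proved without them.

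\subsection{Main result}
\begin{setting}\label{set.geom}
Let $C$ be a smooth projective connected complex curve with function field $F$, let $S\subset C$ be finite and put $C_0=C\setminus S$. Let $\scr X$ be an irreducible projective scheme with a non-constant morphism to $C$, let $\scr U\subset\scr X$ be open, and let $\scr L$ be a line bundle on $\scr X$. Their generic fibres $X$, $U$, $L$ are subject to the following conditions.
\begin{itemize}
\item $X$ is smooth, $U$ contains $G=\G_{a,F}^n$ as a dense open subset, and the translations of $G$ extend to an action on $X$ which preserves $U$.
\item $D=X\setminus U$ is a divisor with strict normal crossings.
\item $L=-(K_X+D)$.
\end{itemize}
\end{setting}

For $v\in C$ we write $F_v$ for the completion of $F$ and $\OO_v$ for its ring of integers.

\begin{setting}\label{set.local}
For every $v\in C_0$, the set $G(F_v)\cap\scr U(\OO_v)$ is non-empty.
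\end{setting}

Let $M_d$ be the set of sections $\sigma:C\to\scr X$ with generic point in $G$ such that $\sigma(C_0)\subset\scr U$ and $\deg\sigma^*\scr L=d$. It is a constructible subset of a Hilbert scheme, empty for $d\ll0$ (\cite{ChL}, proposition 2.2.2). Let $\M$ be the Grothendieck ring of complex varieties, localised at the class $\LL$ of the affine line. The \emph{motivic height zeta function} is
$$Z(T)=\sum_{d\in\Z}[M_d]T^d\in\M((T)).$$

The \emph{weight} $w(\fa)$ of $\fa\in\M$ is the largest weight occurring in its image under the ring morphism $[J]\mapsto\sum(-1)^i[H^i_c(J,\Q)]$ to the Grothendieck ring of Hodge structures. It is ultrametric, $w(\fa\fa')\leq w(\fa)+w(\fa')$, and $w([J]\LL^{-j})=2(\dim J-j)$ for a variety $J$. Let $\widehat\M$ be the corresponding completion. An element of $\widehat\M$ is \emph{effective} if it is a limit of classes $[J]\LL^{-j}$. As in \cite{Bil}, a series $\sum\fa_dT^d$ \emph{converges for $|T|<\LL^{-r}$} if $\limsup w(\fa_d)/2d\leq r$.

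For $v\in S$, let $b_v$ be the largest number of irreducible components of $D_{F_v}$ which pass through one point of $X(F_v)$; this is one more than the dimension of the analytic Clemens complex of $D$ at $v$. Put $b_v=0$ for $v\in C_0$, and
$$b=\rk\Pic(U)+\sum_{v\in S}b_v.$$

\begin{maintheorem}\label{main}
In Settings \ref{set.geom} and \ref{set.local}, there are an integer $a\geq1$ and a real number $\delta>0$ such that $(1-(\LL T)^a)^bZ(T)$ converges for $|T|<\LL^{-1+\delta}$. Its value at $T=\LL^{-1}$ is effective. This value is non-zero unless the following three conditions hold together: $S$ is empty, some non-zero linear form on $G$ is regular on $U$, and $Z(T)=0$.
\end{maintheorem}

This is theorem 1 of \cite{Bil}, which we quote from the arXiv version. The exception does not arise when $S\neq\varnothing$ or when $U=X$. It is not mentioned in \cite{Bil}, but it cannot be omitted. Indeed, let $C_0=C=\PP^1$, and let $\scr U$ be the complement of the diagonal in $\scr X=\PP^1\times\PP^1$, so that $U\simeq\G_{a,F}$. Local sections exist everywhere, but $Z(T)=0$, because every endomorphism of $\PP^1$ has a fixed point. We note also that the proof in \cite{Bil} assumes the whole of $X\setminus G$ to have strict normal crossings and geometrically irreducible components (see section 6.1.1 there). We do not need this.

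\subsection{Sketch of proof}
\subsubsection*{Principal parts}
A section is a vector of rational functions on $C$. Its degree and its integrality can be read off from its principal parts, and a collection of principal parts comes from a section if and only if it satisfies finitely many residue conditions. We detect these conditions by a sum over a finite-dimensional space $V$ of differentials. This takes a few lines, and it is all that we keep of the Poisson formulas of \cite{CLT02,HK,ChL,Bil}. Describing rational curves by their principal parts is classical in topology; see for instance \cite{BHM}.

\subsubsection*{Symmetric powers}
Away from a finite set of places $\Sigma$, a collection of principal parts is a configuration of points on a space $Y$ over the curve, with at most one point in each fibre. The main simplification is to drop this last condition, instead of expanding an Euler product. We show that doing so multiplies the generating series by a unit which converges beyond $\LL^{-1}$ for the \emph{dimensional} filtration. What is left is a product of Kapranov zeta functions. Up to further such units, one is reduced to those of the closures $\scr D_\alpha\subset\scr X$ of the components of $U\setminus G$, and these carry no exponentials. In the end $Z(T)$ is a finite sum of terms
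\begin{equation}\label{shape}
\frac{R(T)}{(1-(\LL T)^a)^c}\prod_{\alpha\in A}\zeta_{\scr D_\alpha}(\LL^{\rho_\alpha-n}T^{\rho_\alpha}),\qquad c+|A|\leq b,
\end{equation}
where $R\in\M((T))$ converges beyond $\LL^{-1}$ for the dimensional filtration. Weights are needed only for the last product, where Macdonald's formula suffices. In particular we never have to define the weight of a class with exponentials.

For spaces of zero-cycles on a variety, the comparison with symmetric powers and this division of labour between dimension and weight are due to Vakil and Wood \cite{VW}, and were developed by Bilu, Das and Howe \cite{BDH}. Our argument is a relative version of theirs, with exponentials. Labelled configurations are also the basis of the power structure of \cite{GZLM}.

\subsubsection*{The remaining places}
At the places in $\Sigma$ we follow the strategy of \cite{CLT12} and \cite{ChL}: resolve the indeterminacies of a linear form, observe that exponential sums vanish along its poles, and compare orders of poles by following a one-parameter subgroup to infinity (an idea from \cite{CLT12}, lemma 3.5.4). We give direct proofs of all these steps, and quote no local computation from those papers or from \cite{Bil}.

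\section{Grothendieck rings and symmetric powers}\label{sec.rings}

This section is independent of heights. Its main result is proposition \ref{conf}, which takes the place of motivic Euler products. All sets and maps are constructible, and $\simeq$ denotes a constructible bijection. In characteristic zero such a bijection is a piecewise isomorphism.

\subsection{Grothendieck rings with exponentials}
Let $B$ be a constructible set. The ring $\E_B$ is generated by the classes $[J]_B$ of sets $J\to B$ equipped with a function $\phi:J\to\A^1$, called the \emph{phase}. One imposes the cut-and-paste relations, declares that $J\times\A^1$ with phase $\pr_2$ has class zero, and inverts $\LL$. The product is the fibre product, with phases added. When $J$ is given as a set over a point, with a phase on $J\times B$, we write $[J]_B$ for $[J\times B]_B$. The notation $[J]$ always refers to $\M$.

Following \cite{ClL} (see also \cite{ChL}, lemma 1.1.3), we get rid of exponentials by the map
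$$\int_B:\E_B\to\M,\qquad [J]_B\mapsto[\phi^{-1}(0)]-[\phi^{-1}(1)].$$
It respects the relations, and it is $\M$-linear and additive in $B$.

\subsection{The dimensional filtration}
We write $\dim_B\fa\leq e$ if $\fa$ is an integral combination of classes $[J]_B\LL^{-j}$ where the fibres of $J\to B$ have dimension at most $e+j$. These bounds add under products, and $\int_B$ increases them by at most $\dim B$. The same notation and the following definition apply to $\M$.

\begin{definition}
A Laurent series $\sum\fa_dT^d$ is \emph{tame} if $\dim_B\fa_d\leq(1-\varepsilon)d+O(1)$ for some $\varepsilon>0$. A series $1+\sum_{d\geq1}\fa_dT^d$ is \emph{$\varepsilon$-thin} if $\dim_B\fa_d\leq(1-\varepsilon)d$ for all $d$, and \emph{thin} if this holds for some $\varepsilon>0$.
\end{definition}

Tame series form a ring, and $\int_B$ sends tame series to tame series. The $\varepsilon$-thin series form a multiplicative group.

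\subsection{Symmetric powers}
A \emph{graded set} is a disjoint union $J=\bigsqcup_{d\geq d_0}J(d)$ of constructible sets, and its class is the series $[J]_B=\sum[J(d)]_BT^d$. If all degrees are positive, let $\Sym J$ be the set of effective zero-cycles on the fibres of $J\to B$, with degree and phase extended additively, and put
$$\zeta_{J/B}(T)=[\Sym J]_B.$$
In this notation a set without grading is placed in degree $1$. Without phases we obtain Kapranov's zeta function $\zeta_J(T)=\sum_m[S^mJ]T^m\in\M[[T]]$.

\begin{lemma}\label{rules}
\begin{enumerate}[(i)]
\item One has $\zeta_{(J\sqcup J')/B}=\zeta_{J/B}\,\zeta_{J'/B}$.
\item If the fibres of $J(d)\to B$ have dimension $\leq(1-\varepsilon)d$ for all $d$, then $\zeta_{J/B}$ is $\varepsilon$-thin.
\item If $J$ is in degree $1$ and $J\times\A^e$ has the phase of $J$, then $\zeta_{(J\times\A^e)/B}(T)=\zeta_{J/B}(\LL^eT)$.
\item If $J\times\A^1$ is in degree $1$ and has phase $\pr_2$, then $\zeta_{(J\times\A^1)/B}=1$.
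\end{enumerate}
\end{lemma}
\begin{proof}
Points (i) and (ii) are clear. Point (iii) follows from Totaro's lemma (\cite{Got}, lemma 4.4 and its proof), according to which $S^m(J\times\A^e)\to S^mJ$ is a piecewise trivial fibration with fibre $\A^{em}$. In (iv), translating all the points of a cycle of degree $m\geq1$ by $\beta\in\A^1$ adds $m\beta$ to its phase. So these cycles form the set $\phi^{-1}(0)\times\A^1$ with phase $\pr_2$.
\end{proof}

\subsection{Configurations}
Let $Y$ be a set graded in positive degrees, with a map to a curve $C_1$ and a phase on $Y\times B$. Let $\Conf Y\subset\Sym Y$ consist of the cycles having at most one point in each fibre $Y_v$. Points are always counted with multiplicity.

\begin{prop}\label{conf}
Assume that there is an integer $\mu\geq1$ such that $\dim Y_v(d)\leq d-\lceil d/\mu\rceil$ for all $v$ and $d$. Then $[\Conf Y]_B$ is the product of $\zeta_{Y/B}$ and a thin series.
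\end{prop}
\begin{proof}
Put $\varepsilon=1/(2\mu)$. Let $Q\subset\Sym Y$ consist of the cycles having at least two points in every fibre which they meet. A cluster of $r\geq2$ points of degrees $d_1,\dots,d_r$ in a variable fibre depends on at most
$$1+\sum_i\big(d_i-\lceil d_i/\mu\rceil\big)\leq\sum_i\big(d_i-\tfrac12\lceil d_i/\mu\rceil\big)\leq(1-\varepsilon)\sum_id_i$$
parameters. Hence $\dim Q(e)\leq(1-\varepsilon)e$ for every $e\geq0$.

Put $B_e=B\times Q(e)$. Let $\mathrm{In}$ and $\mathrm{Out}$ be the graded sets over $B_e$ whose fibres at $(\xi,q)$ consist of the elements of $\Conf Y$ lying respectively above, and away from, the image of $q$ in $C_1$. Then
$$[\Conf Y]_{B_e}=[\mathrm{In}]_{B_e}[\mathrm{Out}]_{B_e}.$$
The series $[\mathrm{In}]_{B_e}$ is $\varepsilon$-thin, since for given $q$ only finitely many fibres $Y_v$ are involved. Now every cycle on $Y$ is uniquely the sum of some $q\in Q$ and of an element of $\Conf Y$ lying away from the image of $q$. Let $\chi_e\in\E_{B_e}$ be the class of $B_e$ with the phase of $q$, and let $\pr_!:\E_{B_e}\to\E_B$ be the forgetful map. We get
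$$\zeta_{Y/B}=\sum_{e\geq0}T^e\,\pr_!\big(\chi_e[\mathrm{Out}]_{B_e}\big)=[\Conf Y]_B\cdot\sum_{e\geq0}T^e\,\pr_!\big(\chi_e[\mathrm{In}]_{B_e}^{-1}\big).$$
The last sum has constant term $1$, and $\pr_!$ increases dimensions by at most $(1-\varepsilon)e$. So this sum is $\varepsilon$-thin, and so is its inverse.
\end{proof}

\subsection{Weights}
Call a series in $\M((T))$ \emph{overconvergent} if it converges for $|T|<\LL^{-1+\delta}$ for some $\delta>0$. Such series form a ring, which contains the tame series because $w\leq2\dim$. By the \emph{value} of such a series we mean its value at $\LL^{-1}$; this defines a ring morphism to $\widehat\M$.

We abbreviate ``effective and non-zero'' to \emph{positive}. A limit of classes $[J]\LL^{-j}$ is non-zero if and only if the integers $\dim J-j$ are eventually bounded below. Hence sums and products of positive elements are positive. For the same reason, a non-zero tame series whose coefficients have the form $[J]\LL^{-j}$ has positive value.

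\begin{lemma}\label{thinvalue}
A thin series in $\M[[T]]$ has positive value.
\end{lemma}
\begin{proof}
Each partial sum at $\LL^{-1}$ has the form $\LL^{-j}([\A^j]+[J]-[J'])$ with $\dim J,\dim J'<j$. It is therefore enough to embed $J'$ piecewise in $\A^j$. An irreducible component of $J'$ is birational to a proper subvariety of $\A^j$, and a general translate of the latter meets any given dense open subset of $\A^j$. We may thus embed $J'$ one piece at a time, by noetherian induction, avoiding at each step the closure of the previous images.
\end{proof}

The next lemma is a consequence of Macdonald's formula \cite{Mac}, in the Hodge-theoretic form due to Cheah \cite{Che}.

\begin{lemma}\label{macdonald}
Let $J$ be an irreducible projective variety of dimension $n$, and let $\rho\geq1$ be an integer. Then $(1-(\LL T)^\rho)\,\zeta_J(\LL^{\rho-n}T^\rho)$ is overconvergent and has positive value.
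\end{lemma}
\begin{proof}
As a graded mixed Hodge structure, $H^*(J,\Q)$ is the sum of $\Q(-n)$, placed in degree $2n$, and of a part $H'$ of weights $\leq2n-1$ (see \cite{Del}). By the K\"unneth formula, $H^*(S^mJ,\Q)=H^*(J^m,\Q)^{\mathfrak S_m}$ is the $m$-th graded symmetric power of $H^*(J,\Q)$. So $[S^mJ]-\LL^n[S^{m-1}J]$ is realised by the $m$-th graded symmetric power of $H'$, and has weight $\leq(2n-1)m$. The coefficient of $T^{\rho m}$ in our series thus has weight $\leq(2\rho-1)m$. The partial sums at $\LL^{-1}$ are the classes $[S^mJ]\LL^{-nm}$, of weight $0$.
\end{proof}

\section{Height zeta functions and principal parts}\label{sec.parts}

We return to Settings \ref{set.geom} and \ref{set.local}. In this section we express $Z(T)$ in terms of spaces of principal parts, and we relate these spaces to spaces of jets.

\subsection{Choice of a model}
Sections as above, local or global, lift uniquely to a resolution of $\scr X_{\mathrm{red}}$ which is an isomorphism over $X$. Pulling back $\scr U$ and $\scr L$, we may therefore assume that $\scr X$ is a smooth variety.

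Let $x_1,\dots,x_n$ be the coordinates on $G$. The vector fields $\partial/\partial x_i$ extend to $X$, and their exterior product $\theta$ is a section of $-K_X$ without zeros on $G$. The boundary $X\setminus G$ is a divisor, and $\theta$ vanishes to order at least $2$ along each of its components (\cite{HT}, theorem 2.7). So $\theta$ defines a section $s$ of $L$ whose zero set is exactly $X\setminus G$. We view $s$ as a rational section of $\scr L$.

Let $(D_\alpha)_{\alpha\in\scr A}$ be the irreducible components of $U\setminus G$, let $\scr D_\alpha$ be their closures in $\scr X$, and let $\rho_\alpha$ be the order of $\theta$ along $D_\alpha$. Each $\scr D_\alpha$ is an irreducible projective complex variety of dimension $n$. Since $G$ has trivial Picard group and only constant units, $|\scr A|=\rk\Pic(U)$.

Choose a non-empty finite set $\Sigma\supset S$ such that the following holds above $C_1=C\setminus\Sigma$:
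\begin{itemize}
\item $\scr X\to C$ is smooth, and $\Div(s)$ has no vertical component;
\item $\G_a^n\times C_1$ is an open subset of $\scr U$, dense in each fibre of $\scr X$, and acts on $\scr X$ preserving $\scr U$;
\item there is a function $t$ on $C_1$ such that $\dd t$ vanishes nowhere.
\end{itemize}
When working at $v\in C_1$ we write $t$ for the uniformiser $t-t(v)$. At $v\in\Sigma$, the letter $t$ denotes any uniformiser in $F$. For $k\geq1$, put $\Delta=k\sum_{v\in\Sigma}v$. Let $\scr G$ be the vector group over $C$ whose sheaf of sections is $\OO_C(-\Delta)^n$, and put $\Lambda_v=\scr G(\OO_v)\subset G(F_v)$.

\begin{lemma}
For $k$ large, the action of $G$ on $X$ extends to an action of $\scr G$ on $\scr X$ which is trivial on the fibres above $\Sigma$.
\end{lemma}
\begin{proof}
Let $v\in\Sigma$, and take a very ample line bundle on $\scr X$. Its restriction to $X$ is $\OO_X(E)$ for a divisor $E$ supported on $X\setminus G$, hence $G$-invariant. So $G$ acts linearly on $H^0(X,\OO_X(E))$. Choose a basis of the $\OO_{C,v}$-lattice of sections which extend above $v$. The matrix of $x\in G$ is polynomial in $x$ and is the identity for $x=0$. For $k$ large, the matrix of $t^kx$ thus has entries in $\OO_{C,v}[x]$ and is the identity modulo $t$. The resulting action on projective space over $\OO_{C,v}$ preserves the closure of $X$, which is $\scr X$.
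\end{proof}

We fix such a $k$. Then $\scr G$ preserves $\scr U$ and every component of $\Div(s)$.

\subsection{Principal parts and residues}
A point $x\in G(F_v)$ extends to $\sigma_x\in\scr X(\OO_v)$; put $h_v(x)=\ord\sigma_x^*s$. For $x\in G(F)$ we have $\deg\sigma_x^*\scr L=\sum_vh_v(x)$. Put $\Omega_v=G(F_v)$ if $v\in S$, and $\Omega_v=G(F_v)\cap\scr U(\OO_v)$ otherwise. Both $h_v$ and $\Omega_v$ are invariant under $\Lambda_v$. The set of \emph{principal parts} at $v$ is
$$P_v=\Omega_v/\Lambda_v,\qquad\text{graded by }h_v.$$

Since $s$ vanishes on all of $X\setminus G$, there are constants $c,c'>0$ such that $\min(0,\ord x_i)\geq-c\,h_v(x)-c'$ for all $v$, $x$ and $i$. So $h_v$ is bounded below, and $P_v(d)$ lies in a finite-dimensional subspace of $F_v^n/\Lambda_v$. In a projective embedding, $\sigma_x$ is given by polynomials in $x$ without common zero. On that subspace, the conditions defining $P_v(d)$ therefore involve finitely many Laurent coefficients of polynomials in $x$. Hence $P_v(d)$ is constructible, uniformly in $v\in C_1$.

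For $v\in C_1$, the zero class has degree $0$ and all other elements of $P_v$ have positive degree. Put
$$Y=\bigsqcup_{v\in C_1}(P_v\setminus\{0\}),\qquad P_\Sigma=\prod_{v\in\Sigma}P_v,\qquad P=\Conf Y\times P_\Sigma.$$
Thus $P$ is the graded set of families of principal parts, one at each place, almost all zero.

Let $V=H^0(C,\Omega^1_C(\Delta))^n$. For $\xi\in V$, consider the linear form $f_\xi(x)=\sum x_i\xi_i/\dd t$ on $G$; changing $t$ multiplies it by an element of $F^\times$. We give $P_v\times V$ the phase
$$\phi(x,\xi)=\res_v(f_\xi(x)\,\dd t),$$
and $P\times V$ the sum of these phases over all $v$. This function is linear in $\xi$.

\begin{prop}\label{poisson}
For a linear subspace $V'\subset V$, let $P^{V'}$ be the set of $p\in P$ such that $\phi(p,\cdot)$ vanishes on $V'$. Then $\int_{V'}[P]_{V'}=\LL^{\dim V'}[P^{V'}]$. Moreover $Z(T)=[P^V]$, so that
$$Z(T)=\LL^{-\dim V}\int_V[P]_V.$$
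\end{prop}
\begin{proof}
Above $P^{V'}$ the phase is zero. Above the complement, $\phi^{-1}(0)$ and $\phi^{-1}(1)$ are piecewise trivial affine bundles of the same rank, and their classes cancel. This gives the first formula.

As $H^0(C,\OO_C(-\Delta))=0$, Serre duality (\cite{Ser}, chapter II) gives the exact sequence
$$0\longrightarrow F^n\longrightarrow\bigoplus_{v\in C}F_v^n/\Lambda_v\xrightarrow{\ \phi\ }V^\vee\longrightarrow0.$$
Taking principal parts is therefore a bijection $M_d\to P^V(d)$. It is constructible: after stratifying $M_d$, the polar locus of the universal section is finite \'etale over each stratum, and the Laurent coefficients along it are regular functions.
\end{proof}

\subsection{From jets to principal parts}
Let $B$ be a smooth variety. By a \emph{smooth model} over $B$ we mean a variety $\scr Y$, smooth over $C\times B$ and acted on by $\scr G$, with a divisor $\partial\scr Y$ whose complement is equivariantly identified with $\G_a^n\times C''\times B$ for some dense open $C''\subset C_1$. An example, with $B$ a point, is $\scr U_1=\scr U\times_CC_1$.

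An \emph{arc} is a triple $(v,\xi,x)$, with $v\in C$, $\xi\in B$ and $x\in G(F_v)$, such that $x$ extends to a point $\gamma\in\scr Y_\xi(\OO_v)$. Its \emph{centre} is $\gamma\bmod t$ and its \emph{$N$-jet} is $\gamma\bmod t^N$. In relative \'etale coordinates $y_1,\dots,y_n$, an $N$-jet is given by its centre and by the coefficients of $t,\dots,t^{N-1}$ in the $y_i$, which are arbitrary. Let $e(\gamma)$ be the order of the determinant of the map $\Lambda_v\to\gamma^*T_{\scr Y/C\times B}$ obtained by differentiating the action.

The following lemma is an instance of the change of variables of motivic integration (compare \cite{DL}, lemma 3.4). The group action makes it elementary.

\begin{lemma}\label{jets}
Let $A$ be a set of arcs, stable under the groups $\Lambda_v$ and defined by a constructible condition on jets. Assume that $\ord\gamma^*\partial\scr Y$ is bounded on $A$ and that $e(\gamma)=e$ is constant. Let $A_N$ be the set of $N$-jets of elements of $A$, and $\bar A$ the set of the corresponding triples $(v,\xi,x+\Lambda_v)$. For $N$ large, the $N$-jet determines $x+\Lambda_v$, and $A_N\simeq\bar A\times\A^{nN-e}$ over $\bar A$.
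\end{lemma}
\begin{proof}
Locally on $\scr Y$, each $x_i$ is a regular function divided by a power of an equation of $\partial\scr Y$. The order of this equation being bounded, for $N$ large we obtain a constructible surjection $A_N\to\bar A$. Its fibres are the orbits of the vector group $\Lambda_v/t^N\Lambda_v$, of dimension $nN$. In characteristic zero, the stabiliser of a jet is a linear subspace, equal to the kernel of the differential
$$\Lambda_v/t^N\Lambda_v\to\gamma^*T_{\scr Y/C\times B}\otimes\OO_v/t^N.$$
By the theory of elementary divisors, this kernel has dimension $e$ as soon as $N\geq e$. It is constant along orbits, since the group is commutative. So $A_N\to\bar A$ is piecewise a torsor under a vector bundle of rank $nN-e$, and such torsors are Zariski locally trivial.
\end{proof}

\section{Analysis of local factors}\label{sec.local}

We now study the factors of $[P]_B=[\Conf Y]_B\prod_{v\in\Sigma}[P_v]_B$ for subvarieties $B$ of $V$. The same computation provides the cancellation in all of them.

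\subsection{Monomial phases}
\begin{lemma}\label{phase}
Let $y_1,\dots,y_n$ be relative \'etale coordinates on an open subset of a smooth model. Let $f=u\,t^{-c}\prod_{i\in I}y_i^{-d_i}$, where $u$ is a unit and $c,d_i\geq0$. Let $J$ be the set of $N$-jets with centre in a given constructible set and with given orders $\ord y_i=m_i\geq1$ for $i\in I$, endowed with the phase $\res(f\,\dd t)$. Assume that some $d_j$ is positive and that $M=c+\sum d_im_i\geq2$. Then for $N$ large, $J$ is isomorphic over $B$ to a set $J'\times\A^1$ with phase $\pr_2$.
\end{lemma}
\begin{proof}
The coefficient $\beta$ of $t^{m_j+M-1}$ in $y_j$ is a free coordinate on $J$. Let $f_0$ be the Laurent series obtained from $f$ by setting $\beta=0$; it has order $-M$. Write $\ac$ for leading coefficients. Since $m_j+M-1\geq M$ and $2(M-1)\geq M$, we have
$$f/f_0\equiv1-d_j\beta\,t^{M-1}/\ac(y_j)\pmod{t^M}.$$
Hence $\res(f\,\dd t)=\res(f_0\,\dd t)-d_j\beta\ac(f_0)/\ac(y_j)$, and we may use the phase as a coordinate in place of $\beta$.
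\end{proof}

\subsection{Places in $C_1$}
Let $d_\alpha(\xi)\geq0$ be the order of the pole of $f_\xi$ along $D_\alpha$. Each condition $d_\alpha(\xi)\leq j$ defines a linear subspace of $V$. Put
$$Z_\alpha(T)=\zeta_{\scr D_\alpha}(\LL^{\rho_\alpha-n}T^{\rho_\alpha})\in\M[[T]].$$

\begin{prop}\label{good}
Let $B\subset V$ be a subvariety on which every $d_\alpha$ is constant, and let $\scr A(B)=\{\alpha\in\scr A,\ d_\alpha=0\}$. Then $[\Conf Y]_B$ is the product of $\prod_{\alpha\in\scr A(B)}Z_\alpha(T)$ and a thin series.
\end{prop}
\begin{proof}
We apply lemma \ref{jets} to the model $\scr U_1$. On it $\Div(s)=\Div(\theta)=\sum\rho_\alpha\scr D_\alpha$, so that $e(\gamma)=h_v(x)$.

\emph{Step 1: passing to symmetric powers.} The multiplicities of the divisors $\Div(\theta)|_{\scr U_v}$, $v\in C_1$, at their points are bounded by some integer $\mu$. Fix a point $p$ of such a divisor, and take general coordinates $y_1,\dots,y_n$ vanishing at $p$. By Weierstrass preparation in $\C[[t,y_1,\dots,y_n]]$, the divisor of $\theta$ is defined by a monic polynomial in $y_1$ of degree $\leq\mu$. Once the series $y_2(t),\dots,y_n(t)$ are fixed, the condition $\ord\theta=d$ forces $y_1(t)$ to agree to order $\geq d/\mu$ with one of the roots of this polynomial. The coefficients of $t^i$ in $y_1$ for $1\leq i<d/\mu$ then take finitely many values. Since $p$ itself varies in a divisor, the jets at $v$ with $\ord\theta=d$ have codimension at least $\lceil d/\mu\rceil$ in the space of all $N$-jets at $v$, which has dimension $nN$. Lemma \ref{jets} gives
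\begin{equation}\label{fibredim}
\dim Y_v(d)\leq d-\lceil d/\mu\rceil.
\end{equation}
By proposition \ref{conf}, we may replace $[\Conf Y]_B$ by $\zeta_{Y/B}$.

\emph{Step 2: discarding the non-transversal arcs.} Let $\scr D_\alpha^\circ$ be the dense open subset of $\scr D_\alpha\cap\scr U_1$ along which the reduced divisor $\partial\scr U_1$ is smooth over $C_1$. It is stable under $\scr G$. Let $Y_\alpha\subset Y(\rho_\alpha)$ consist of the classes of the arcs which meet $\scr D_\alpha^\circ$ transversally, and let $Y'$ be the complement in $Y$ of all the $Y_\alpha$. The arcs giving $Y'$ are either centred in a subset of codimension $\geq2$, or tangent to some $\scr D_\alpha^\circ$. Their jets thus have codimension $\geq2$ in the space of all $N$-jets of $\scr U_1$, which has dimension $nN+1$. So $\dim Y'(d)\leq d-1$. By (\ref{fibredim}) we also have $\dim Y'(d)\leq d+1-d/\mu$. Averaging the two bounds gives $\dim Y'(d)\leq d-d/(2\mu)$. By lemma \ref{rules} (i) and (ii), we may replace $\zeta_{Y/B}$ by $\prod_\alpha\zeta_{Y_\alpha/B}$.

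\emph{Step 3: the transversal arcs.} Fix $\alpha$ and a large $N$. Let $J$ be the variety of $N$-jets transversal to $\scr D_\alpha^\circ$. It has dimension $nN$, and lemmas \ref{jets} and \ref{rules} (iii) give
$$\zeta_{Y_\alpha/B}(T)=\zeta_{J/B}(\LL^{\rho_\alpha-nN}T^{\rho_\alpha}).$$
By lemma \ref{rules} (i), adding to $J\times B$ or removing from it a set of relative dimension $<nN$ multiplies the right-hand side by a thin series.

If $d_\alpha=0$, then $f_\xi$ is regular near $\scr D_\alpha^\circ$ and the phase vanishes. As $J$ is birational to $\scr D_\alpha\times\A^{nN-n}$, we obtain $Z_\alpha(T)$ up to a thin factor.

If $d_\alpha>0$, choose a chart meeting $\scr D_\alpha^\circ$ in which $\partial\scr U_1$ is $\{y_1=0\}$. There $f_\xi=u_\xi\,y_1^{-d_\alpha}$, where $u_\xi$ is regular and, for every $\xi\in B$, not identically zero on $\scr D_\alpha$. We may keep only the pairs for which the centre $p$ lies in the chart and $u_\xi(p)\neq0$. If $d_\alpha\geq2$, lemma \ref{phase} identifies the resulting set with some $J'\times\A^1$, with phase $\pr_2$. If $d_\alpha=1$, the phase is $u_\xi(p)/\ac(y_1)$. Using it as a coordinate in place of $\ac(y_1)$, we find $J'\times\G_m$ with phase $\pr_2$, and we may add $J'\times\{0\}$. In both cases $\zeta_{Y_\alpha/B}$ is thin, by lemma \ref{rules} (iv).
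\end{proof}

\subsection{Crepant components}
Let $v\in\Sigma$ and $K=F_v$. Let $\pi:\widetilde X\to X_K$ be a projective birational morphism which is an isomorphism above $G_K$, with $\widetilde X$ smooth and $\partial\widetilde X=\widetilde X\setminus G_K$ a divisor with strict normal crossings. For a component $E$ of $\partial\widetilde X$, let $\lambda_E\geq1$ be the order of $\pi^*s$ along $E$, and let $\rho_E$ be the order of $\theta$ viewed as a rational section of $-K_{\widetilde X}$. Evaluating on the form dual to $\theta$, we see that the determinant of
\begin{equation}\label{logforms}
\pi^*\Omega^1_{X_K}(\log D)\to\Omega^1_{\widetilde X}(\log\partial\widetilde X)
\end{equation}
has order $\ell_E=\lambda_E-\rho_E+1$ along $E$. In particular $\ell_E\geq0$. We call $E$ \emph{crepant} if $\ell_E=0$. These are the components which will produce poles at $T=\LL^{-1}$.

\begin{lemma}\label{crepant}
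\begin{enumerate}[(i)]
\item The number of crepant components through a point $q\in\widetilde X(K)$ is at most the number of components of $D_K$ through $\pi(q)$.
\item Let $v\in S$, and let $f$ be a non-zero linear form on $G_K$ which is regular on $U_K$. Then every $q\in\widetilde X(K)$ lies on fewer than $b_v$ crepant components along which $f$ has no pole.
\item Let $v\in S$. Some point of $\widetilde X(K)$ lies on $b_v$ crepant components.
\end{enumerate}
\end{lemma}

The proof uses monomial valuations. Let $z_1,\dots,z_r$ be equations of components of a divisor with strict normal crossings, and let $\Gamma$ be a component of their intersection. Give the $z_j$ positive real weights which are linearly independent over $\Q$. Distinct monomials $z^{\m}$ then have distinct weights. So there is a unique valuation $\nu$, centred at the generic point of $\Gamma$, which takes these values on the $z_j$: it sends a function to the least weight of a monomial in its expansion. Its residue field is $K(\Gamma)$.

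\begin{proof}
(i) Let $E_1,\dots,E_r$ be crepant components through $q$, and let $\eta$ be the generic point of the component of their intersection which contains $q$. Let $D_1,\dots,D_l$, with equations $z_1,\dots,z_l$, be the components of $D_K$ through $\pi(\eta)$. They all contain $\pi(q)$. The map (\ref{logforms}) is an isomorphism at $\eta$. Taking residues along the $E_i$, we find that the matrix $(\ord_{E_i}z_j)$ has rank $r$. Hence $r\leq l$.

(ii) Suppose that $r=b_v$ and that $f$ has no pole along $E_1,\dots,E_r$. Then $l=r$, and the above matrix is invertible. Let $\Gamma$ be the component of $D_1\cap\dots\cap D_r$ through $\pi(q)$. At $\eta$, the map (\ref{logforms}) induces an isomorphism between the kernels of the residue maps, namely $\Omega^1_\Gamma\otimes K(\eta)\to\Omega^1_{K(\eta)/K}$. So $\pi(\eta)$ is the generic point of $\Gamma$. Let $\nu$ be a monomial valuation at $\eta$. The numbers $\nu(z_j)$ are linearly independent, so $\nu$ is also a monomial valuation along $\Gamma$. Moreover $\nu(f)\geq0$.

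Let $\Gamma^\circ$ be the complement in $\Gamma$ of the other components of $D_K$. We claim that the residue class $\bar f\in K(\Gamma)$ is regular on $\Gamma^\circ$. Near $\Gamma^\circ$, the function $f$ is a section of $\OO(jD)$ for some $j\geq0$. Filter this sheaf by the subsheaves $\scr F_\tau$ generated by its monomials $z^{\m}$ of weight $\geq\tau$. This filtration is discrete. Each non-zero quotient $\scr F_\tau/\scr F_{>\tau}$ is a line bundle on $\Gamma^\circ$, locally generated by one monomial. If $f\in\scr F_\tau$ with $\tau<0$, its image in this line bundle vanishes at the generic point, hence everywhere. So $f\in\scr F_0$, and $\bar f$ is a section of $\scr F_0/\scr F_{>0}=\OO_{\Gamma^\circ}$, as claimed.

The connected group $G_K$ preserves each $D_j$, and thus $\Gamma^\circ$ and the filtration. Therefore $\bar f(g\cdot p)=\bar f(p)+f(g)$. Choose $g\in G(K)$ with $f(g)=1$. The orbit map $\beta\mapsto(\beta g)\cdot\pi(q)$ extends to a morphism $\PP^1_K\to\Gamma$. The image of $\infty$ is a $K$-point, so it lies in $\Gamma^\circ$ by the definition of $b_v$. Thus $\bar f$ pulls back to a non-constant regular function on $\PP^1_K$, which is absurd.

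(iii) Let $\Gamma$ be a component, having a $K$-point, of an intersection of $b_v$ components of $D_K$. Let $\nu$ be a monomial valuation along $\Gamma$, with valuation ring $\OO_\nu$. Let $\eta$ be its centre on $\widetilde X$, of codimension $c$. Since $K(\eta)\subset K(\Gamma)$, we have $c\geq b_v$. The $K$-points of $\Gamma$ are Zariski dense by Hensel's lemma, so the closure of $\eta$ has a $K$-point. It remains to see that $\eta$ lies on $c$ crepant components.

Choose \'etale coordinates $y_1,\dots,y_n$ near $\eta$ such that $y_1,\dots,y_c$ are parameters at $\eta$ and include equations of the components of $\partial\widetilde X$ through $\eta$. A local generator $\omega$ of $K_X+D$ at the generic point of $\Gamma$ can be written
$$\omega=u\prod_{i\leq c}y_i^{\ell_i}\cdot\omega',\qquad\omega'=\frac{\dd y_1}{y_1}\wedge\dots\wedge\frac{\dd y_c}{y_c}\wedge\dd y_{c+1}\wedge\dots\wedge\dd y_n.$$
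Here $u$ is a unit at $\eta$, $\ell_i=\ell_E$ if $y_i$ defines a component $E$, and $\ell_i=1$ otherwise. For $g$ regular at the generic point of $\Gamma$ we have $\dd(gz^{\m})\in z^{\m}\,\Omega^1_{X_K}(\log D)$. It follows that $\dd y/y\in\Omega^1_{X_K}(\log D)\otimes\OO_\nu$ for every non-zero rational function $y$. Hence $\omega'\in\OO_\nu\,\omega$, that is, $\sum_{i\leq c}\ell_i\nu(y_i)\leq0$. As $\nu(y_i)>0$ for $i\leq c$, all the $\ell_i$ vanish.
\end{proof}

\subsection{Places in $\Sigma$}
For an integer $a\geq1$ we write $\varpi=1-(\LL T)^a$.

\begin{prop}\label{bad}
Let $v\in\Sigma$, and let $B\subset V$ be an irreducible subvariety. After replacing $B$ by a dense open subset, the following holds for all sufficiently divisible $a$.
\begin{enumerate}[(i)]
\item The series $\varpi^{b_v}[P_v]_B$ is tame.
\item If $v\in S$, and if $f_\xi$ is non-zero and regular on $U$ for all $\xi\in B$, then $b_v\geq1$ and $\varpi^{b_v-1}[P_v]_B$ is tame.
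\item The series $\varpi^{b_v}[P_v]\in\M((T))$ is tame and has positive value.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Step 1: a resolution.} We use functorial principalisation (\cite{Kol}, theorem 3.35). To a non-zero ideal sheaf on a smooth variety it attaches a projective birational morphism with smooth source, which is an isomorphism away from the zero set of the ideal, and under which the ideal becomes that of a divisor whose support has strict normal crossings. This construction commutes with smooth morphisms.

We may assume $B$ smooth. Let $C'$ be an open neighbourhood of $v$ in $C_1\cup\{v\}$ on which $t$ is an \'etale coordinate vanishing only at $v$. In $\scr X_{C'}\times B$, let $H$ be the reduced divisor formed by the fibre above $v$ and the closure of $(X\setminus G)\times B$. The $f_\xi$ define a rational function $f$ with poles in $H$. For $j$ large, $(\OO+\OO f)\cdot\OO(-jH)$ is an ideal with zero set $H$. It is $\scr G$-invariant, because $f(x+g)=f(x)+f(g)$ and $f$ is regular on $\scr G_{C'}\times B$. Let $\pi:\scr Y\to\scr X_{C'}\times B$ be its principalisation. Then $f$ is a morphism $\scr Y\to\PP^1$. The action of $\scr G$ lifts to $\scr Y$, by functoriality applied to the action map and to the projection.

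After shrinking $B$, the variety $\scr Y$ and all intersections of components of $\pi^{-1}(H)$ are smooth over $B$. For each $\xi\in B$, lemma \ref{crepant} then applies to $\widetilde X=\scr Y_\xi\times_{C'}K$.

Every $x\in G(K)$ extends to an $\OO_v$-point of $\scr Y_\xi$. Since $t$ has order $1$ along it, its centre lies on a single component of the fibre above $v$, and this component has multiplicity one. So $x$ is an arc of the smooth locus of $\scr Y\to C\times B$, which is a smooth model.

\emph{Step 2: decomposition of $P_v$.} Consider the fibre of this smooth model above $v$; if $v\notin S$, keep only its part lying above $\scr U$. Cut it into finitely many non-empty locally closed pieces $W$, each lying in one component of the fibre and in a chart with relative coordinates $y_1,\dots,y_n$, such that:
\begin{itemize}
\item in the chart, $\pi^{-1}(H)$ is defined by $t\prod_{i\in I}y_i$, and $W$ lies in all the $E_i=\{y_i=0\}$, $i\in I$;
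\item either $f$ is regular in the chart, in which case we put $c=d_i=0$, or $f=u\,t^{-c}\prod_{i\in I}y_i^{-d_i}$ with $u$ a unit and $c,d_i\geq0$;
\item $\pi^*s$ and $\theta$ are units times monomials in $t$ and the $y_i$, $i\in I$.
\end{itemize}
Let $\lambda_i\geq1$ and $\rho_i$ be the exponents of $y_i$ in $\pi^*s$ and $\theta$. For an arc centred in $W$ with $\ord y_i=m_i$ for $i\in I$, we have
$$h_v=h_W+\sum_{i\in I}\lambda_im_i,\qquad e=e_W+\sum_{i\in I}\rho_im_i,$$
where $h_W$ and $e_W$ are constants. Let $J_{W,\m}$ be the set of $N$-jets of these arcs, and put $\mathfrak v_W(\m)=[J_{W,\m}]_B\,\LL^{\sum m_i-nN}$. This does not depend on $N$, if $N$ is large in terms of $\m$. Apply lemma \ref{jets} to the sets of arcs in $\Omega_v$ having prescribed order along each component of $\pi^{-1}(H)$, and then sort the jets according to their centres. We get
\begin{equation}\label{localformula}
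[P_v]_B=\sum_W\LL^{e_W}T^{h_W}\sum_{\m\in\Z_{>0}^I}\mathfrak v_W(\m)\prod_{i\in I}\big(\LL^{\rho_i-1}T^{\lambda_i}\big)^{m_i}.
\end{equation}

\emph{Step 3: denominators.} Fix $W$, and let $I_0=\{i\in I,\ d_i=0\}$. By lemma \ref{phase}, $\mathfrak v_W(\m)=0$ unless $m_i=1$ for all $i\in I\setminus I_0$. For the remaining $\m$, the function $f$ has a pole of order at most $M=c+\sum d_i$ along the arc, and the phase depends only on the arc modulo $t^{M+1}$. So $\mathfrak v_W(\m)$ depends only on the numbers $\min(m_i,M+1)$. The term of $W$ in (\ref{localformula}) is therefore a Laurent polynomial divided by
$$\prod_{i\in I_0}\big(1-\LL^{\rho_i-1}T^{\lambda_i}\big).$$
If $E_i$ is not crepant, then $\rho_i-1<\lambda_i$, and the inverse of the corresponding factor is tame. If $E_i$ is crepant, the factor is $1-(\LL T)^{\lambda_i}$, which divides $\varpi$ when $\lambda_i$ divides $a$.

Take a point of $W$, lying above some $\xi\in B$. By Hensel's lemma it is the centre of an $\OO_v$-point of $\scr Y_\xi$ contained in all the $E_i$, $i\in I$. The generic point $q\in\widetilde X(K)$ of the latter lies above $U$ if $v\notin S$. By lemma \ref{crepant} (i), at most $b_v$ of the $E_i$ are crepant, which proves (i). In the same way, lemma \ref{crepant} (ii) gives (ii).

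\emph{Step 4: the trivial phase.} For $B=\{0\}$ the computation takes place in $\M$, and $\mathfrak v_W(\m)=[W\times\G_m^I]\LL^{-n}$. Thus
$$[P_v]=\sum_W[W\times\G_m^I]\,\LL^{e_W-n}T^{h_W}\prod_{i\in I}\frac{\LL^{\rho_i-1}T^{\lambda_i}}{1-\LL^{\rho_i-1}T^{\lambda_i}}.$$
Multiply by $\varpi^{b_v}$. The terms with fewer than $b_v$ crepant $E_i$ have value zero. Those with exactly $b_v$ become non-zero tame series with coefficients of the form $[J]\LL^{-j}$, so they have positive value. There is at least one term of this second kind. For $v\notin S$ this follows from Setting \ref{set.local}. For $v\in S$, extend the point given by lemma \ref{crepant} (iii) to an $\OO_v$-point of $\scr Y$; as in step 1, its centre lies in some $W$.
\end{proof}

\section{Proof of the main theorem}

\subsection{Convergence}
By noetherian induction, we partition $V$ into finitely many irreducible subvarieties $B$, one of which is $\{0\}$, such that the $d_\alpha$ are constant on each $B$ and proposition \ref{bad} holds on each $B$ for all $v\in\Sigma$. Choose a common $a$, divisible by all the $\rho_\alpha$. By propositions \ref{good} and \ref{bad} (i), and since $\int_B$ is $\M$-linear,
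\begin{equation}\label{stratum}
\int_B[P]_B=\frac{R_B(T)}{\varpi^{c_B}}\prod_{\alpha\in\scr A(B)}Z_\alpha(T),
\end{equation}
where $R_B\in\M((T))$ is tame and $0\leq c_B\leq\sum_vb_v$. Together with proposition \ref{poisson}, this is the decomposition (\ref{shape}). By lemma \ref{macdonald}, each $\varpi Z_\alpha(T)$ is overconvergent, with positive value. As $c_B+|\scr A(B)|\leq b$, the series $\varpi^bZ(T)$ is overconvergent.

\subsection{The value at $\LL^{-1}$}
If $S\neq\varnothing$, put $V_0=\{0\}$. If $S=\varnothing$, let $V_0$ be the subspace of those $\xi\in V$ for which $f_\xi$ is regular on $U$. In both cases $V_0$ is a union of strata. Let $B$ be a stratum outside $V_0$. Either $\scr A(B)\neq\scr A$, or $S$ is non-empty and proposition \ref{bad} (ii) allows us to take $c_B<\sum_vb_v$. So $c_B+|\scr A(B)|<b$, and $B$ does not contribute to the value of $\varpi^bZ(T)$.

For $\xi\in V_0$, the function $f_\xi$ is regular on $\scr U_1$, so the phase vanishes on $Y\times V_0$. Hence $P^{V_0}=\Conf Y\times P_\Sigma^0$, where $P_\Sigma^0$ is the set of $p\in P_\Sigma$ such that $\phi(p,\cdot)$ vanishes on $V_0$. By proposition \ref{poisson}, the value of $\varpi^bZ(T)$ is that of
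$$\LL^{\dim V_0-\dim V}\cdot\varpi^{|\scr A|}[\Conf Y]\cdot\varpi^{\sum b_v}[P_\Sigma^0].$$
The series $\varpi^{|\scr A|}[\Conf Y]$ has positive value, by proposition \ref{good} for $B=\{0\}$ (to which we apply $\int_B$) and lemmas \ref{thinvalue} and \ref{macdonald}. There remains the last factor.

Suppose that $V_0=\{0\}$. This is the case if $S\neq\varnothing$, and also if no non-zero linear form on $G$ is regular on $U$. Then $P_\Sigma^0=\prod_{v\in\Sigma}P_v$, and the last factor has positive value by proposition \ref{bad} (iii).

Suppose that $V_0\neq\{0\}$. Then $S=\varnothing$ and all the $b_v$ vanish, so $[P_\Sigma]$ is tame. Since $w([J])=2\dim J$, this bounds the dimensions of the sets $P_\Sigma(d)$, and hence those of their subsets $P_\Sigma^0(d)$. So $[P_\Sigma^0]$ is tame, and it has positive value unless $P_\Sigma^0$ is empty. In that case $P^V\subset P^{V_0}$ is empty too, and $Z(T)=0$. This completes the proof of theorem \ref{main}.\qed

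\begin{remark}
Formula (\ref{stratum}) involves only the dimensional filtration. The question whether theorem \ref{main} holds for this filtration thus reduces to the question whether lemma \ref{macdonald} does for the varieties $\scr D_\alpha$. The latter is a quantitative form of the motivic stabilisation of symmetric powers considered in \cite{VW}.
\end{remark}

\begin{thebibliography}{GZLM}
\bibitem[BM]{BM} V. Batyrev, Yu. Manin, Sur le nombre des points rationnels de hauteur born\'ee des vari\'et\'es alg\'ebriques, Math. Ann. \textbf{286} (1990), 27--43.
\bibitem[Bil]{Bil} M. Bilu, Motivic Euler products and motivic height zeta functions, Mem. Amer. Math. Soc. \textbf{282} (2023); arXiv:1802.06836.
\bibitem[BDH]{BDH} M. Bilu, R. Das, S. Howe, Zeta statistics and Hadamard functions, Adv. Math. \textbf{407} (2022); arXiv:2012.14841.
\bibitem[BF]{BF} M. Bilu, L. Faisant, A motivic Poisson formula for split algebraic tori with an application to motivic height zeta functions, arXiv:2604.03162.
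\bibitem[BHM]{BHM} C. Boyer, J. Hurtubise, R. J. Milgram, Stability theorems for spaces of rational curves, Internat. J. Math. \textbf{12} (2001), 223--262.
\bibitem[ChL]{ChL} A. Chambert-Loir, F. Loeser, Motivic height zeta functions, Amer. J. Math. \textbf{138} (2016), 1--59.
\bibitem[CLT02]{CLT02} A. Chambert-Loir, Yu. Tschinkel, On the distribution of points of bounded height on equivariant compactifications of vector groups, Invent. Math. \textbf{148} (2002), 421--452.
\bibitem[CLT12]{CLT12} A. Chambert-Loir, Yu. Tschinkel, Integral points of bounded height on partial equivariant compactifications of vector groups, Duke Math. J. \textbf{161} (2012), 2799--2836.
\bibitem[Che]{Che} J. Cheah, On the cohomology of Hilbert schemes of points, J. Algebraic Geom. \textbf{5} (1996), 479--511.
\bibitem[ClL]{ClL} R. Cluckers, F. Loeser, Constructible exponential functions, motivic Fourier transform and transfer principle, Ann. of Math. \textbf{171} (2010), 1011--1065.
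\bibitem[Del]{Del} P. Deligne, Th\'eorie de Hodge III, Publ. Math. IH\'ES \textbf{44} (1974), 5--77.
\bibitem[DL]{DL} J. Denef, F. Loeser, Germs of arcs on singular algebraic varieties and motivic integration, Invent. Math. \textbf{135} (1999), 201--232.
\bibitem[Fai]{Fai} L. Faisant, Geometric Batyrev--Manin--Peyre for equivariant compactifications of additive groups, arXiv:2106.11898.
\bibitem[FMT]{FMT} J. Franke, Yu. Manin, Yu. Tschinkel, Rational points of bounded height on Fano varieties, Invent. Math. \textbf{95} (1989), 421--435.
\bibitem[G\"ot]{Got} L. G\"ottsche, On the motive of the Hilbert scheme of points on a surface, Math. Res. Lett. \textbf{8} (2001), 613--627.
\bibitem[GZLM]{GZLM} S. M. Gusein-Zade, I. Luengo, A. Melle-Hern\'andez, A power structure over the Grothendieck ring of varieties, Math. Res. Lett. \textbf{11} (2004), 49--57.
\bibitem[HT]{HT} B. Hassett, Yu. Tschinkel, Geometry of equivariant compactifications of $\G_a^n$, Internat. Math. Res. Notices (1999), no. 22, 1211--1230.
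\bibitem[HK]{HK} E. Hrushovski, D. Kazhdan, Motivic Poisson summation, Mosc. Math. J. \textbf{9} (2009), 569--623.
\bibitem[Kol]{Kol} J. Koll\'ar, \emph{Lectures on resolution of singularities}, Annals of Mathematics Studies \textbf{166}, Princeton University Press, 2007.
\bibitem[Mac]{Mac} I. G. Macdonald, The Poincar\'e polynomial of a symmetric product, Proc. Cambridge Philos. Soc. \textbf{58} (1962), 563--568.
\bibitem[Ser]{Ser} J.-P. Serre, \emph{Groupes alg\'ebriques et corps de classes}, Hermann, Paris, 1959.
\bibitem[VW]{VW} R. Vakil, M. M. Wood, Discriminants in the Grothendieck ring, Duke Math. J. \textbf{164} (2015), 1139--1185.
\end{thebibliography}

\end{document}
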